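\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{\scshape Problem}
\newcommand{\M}{\operatorname{M}}
\newcommand{\pf}{\operatorname{\mathsf{pf}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Symmetric domino tilings and Hankel determinants]{Symmetric domino tilings of the Aztec diamond and Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee counted off-diagonally symmetric domino tilings of the Aztec diamond by a Pfaffian. He conjectured that this Pfaffian, and a two-parameter deformation of it, split into two consecutive terms of one sequence. We prove both conjectures and identify the factors as Hankel determinants built from Catalan numbers. We also enumerate by Hankel determinants the two dihedral symmetry classes that have been listed as open: the diagonally symmetric tilings, and the diagonally and anti-diagonally symmetric tilings. We determine all these numbers asymptotically, up to a factor $1+o(1)$. Finally, we show that the number of off-diagonally symmetric tilings with one boundary defect is log-concave in the position of the defect.
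\end{abstract}
\maketitle

\section{Introduction}

\subsection{Symmetry classes}

The Aztec diamond $AD(N)$ consists of the unit lattice squares lying in $|x|+|y|\le N+1$. It has $2^{N(N+1)/2}$ domino tilings \cite{EKLP}. The symmetries of the square define five classes of tilings. Besides the unrestricted class, the half-turn and quarter-turn invariant classes have product formulas, due to Yang \cite{Yang} and Ciucu \cite{Ciucu}. We write $\M_4(N)$ for the number of tilings symmetric in the vertical diagonal, and $\M_5(N)$ for the number symmetric in both diagonals:
\[
\M_4(N)=2,6,24,132,1048,11960,\dots,\qquad \M_5(N)=2,4,10,28,96,384,1848,10432,\dots.
\]
These two classes are listed as open in \cite{Lee23} and \cite{PS}. Lee \cite[Section 3.2]{Lee23} observed that Stembridge's theorem expresses $\M_4(N)$ as a Pfaffian whose entries are double sums. Paul and Saikia \cite{PS} expressed both numbers as sums, over exponentially many binary words, of recursively defined functions.

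\subsection{The off-diagonal class}

The vertical diagonal of $AD(N)$ bisects a column of $N$ squares of size $2\times2$, called \emph{cells}. In a given tiling, a cell is \emph{zero} if exactly one domino lies inside it, and \emph{non-zero} otherwise. Following Kuperberg's work on alternating sign matrices \cite{Kup}, Lee \cite{Lee23} called a diagonally symmetric tiling \emph{off-diagonally symmetric} if all $N$ cells are zero.

Number the squares of the southwestern boundary $1,\dots,N$ from the bottom. For $I\subseteq[N]$, delete those whose numbers are not in $I$, together with their mirror images. Let $O(N;I)$ be the set of off-diagonally symmetric tilings of what remains, and put $O(N)=O(N;[N])$. Let $A(k,t)=[a_{i,j}]_{i,j\ge1}$ be the skew-symmetric matrix with
\begin{equation}\label{eq.rec}
a_{i,j}=\begin{cases}
t,& 1=i<j,\\
a_{i-1,j}+a_{i-1,j-1}+k(-1)^{i-1},& 1<i=j-1,\\
a_{i-1,j}+a_{i,j-1}+a_{i-1,j-1},& 1<i<j-1,
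\end{cases}
\end{equation}
and let $A_I(k,t)$ be its principal submatrix on $I$. The main result of \cite{Lee23} is
\begin{equation}\label{eq.lee}
|O(N;I)|=\pf A_I(2,2).
\end{equation}
Lee conjectured that $|O(2n)|=2^no_{n-1}o_n$ for a sequence of integers $o_n$. More generally, he conjectured that $\pf A_{[2n]}(k,t)=t\,o_{n-1}(k,t)o_n(k,t)$ with $o_n(k,t)\in\mathbb Z[k,t]$ \cite[Sections 1.3 and 5]{Lee23}.

In the sequel \cite{Lee24}, he proved that the counts with one defect form a symmetric sequence. He also gave a Pfaffian for $|D(2n+1)|$, the number of diagonally symmetric tilings of $AD(2n+1)$ with exactly one non-zero cell, and he proposed conjectures on log-concavity and on asymptotic growth. For related results on alternating sign matrices, see Behrend, Fischer and Koutschan \cite{BFK} and Kumari \cite{Kumari}.

\subsection{Main results}

Let $C_r=\frac1{r+1}\binom{2r}{r}$. The symbol $\det_n$ denotes a determinant with indices $0\le i,j<n$, and $\det_0=1$. Our first theorem proves both conjectures of \cite{Lee23}, with explicit factors.

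\begin{theorem}\label{thm.factor}
Put $m_r=kC_{2r+1}+(4t-2k)4^rC_r$, and define
\[
o_{2n}(k,t)=\det\nolimits_n[m_{i+j}],\qquad o_{2n+1}(k,t)=\det\nolimits_n[m_{i+j+1}].
\]
Then $\pf A_{[2n]}(k,t)=t\,o_{n-1}(k,t)\,o_n(k,t)$ for all $n\ge1$. In particular, $|O(2n)|=2^no_{n-1}o_n$, where $o_n=o_n(1,1)$.
\end{theorem}

For $k=t=1$ we have $m_r=3,13,106,1069,\dots$; for example, $o_4=3\cdot106-13^2=149$.

The next two theorems enumerate the two open classes. Let $\M_4(N;s)$ count diagonally symmetric tilings with a weight $s$ for each non-zero cell. Thus $\M_4(N)=\M_4(N;1)$ and $|O(2n)|=\M_4(2n;0)$, while $|D(2n+1)|$ is the coefficient of $s$ in $\M_4(2n+1;s)$.

\begin{theorem}\label{thm.diag}
Let $\mu_r=s^2\binom{2r+2}{r+1}$ for odd $r$, and $\mu_r=s^2\binom{2r+2}{r+1}+2^{r+1}C_{r/2}-C_{r+1}$ for even $r$. Then
\[
\M_4(2n;s)=2^n\det\nolimits_n[\mu_{i+j}],\qquad
\M_4(2n+1;s)=2^{n+1}s\,\det\nolimits_n[4\mu_{i+j}-\mu_{i+j+1}].
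\]
\end{theorem}

\begin{theorem}\label{thm.double}
Let $\theta=\frac14\arcsin 4z$. Define power series $T=\sum T_rz^r$ and $U=\sum U_rz^r$ by
\[
(T,U)=\Big(\tan2\theta,\ \frac{\tan4\theta-\tan\theta}2\Big)\ \text{ if $N=2m$},\qquad
(T,U)=\Big(\frac{\sin\theta}{\cos3\theta},\ \frac{2\sin2\theta+\sin4\theta}{2\cos4\theta}\Big)\ \text{ if $N=2m-1$}.
\]
Put $F=\sum F_rz^r=(1-T)/(1-4z)$ and $W_n=\det_n[T_{i+j+1}]\det_n[U_{i+j+1}]$, and let
\begin{equation}\label{eq.Z}
Z_{2n+1}=2\det\nolimits_{n+1}[F_{i+j}]\,\det\nolimits_n[4U_{i+j+1}-U_{i+j+2}],\qquad
Z_{2n}=W_n+\frac{Z_{2n-1}Z_{2n+1}}{8W_n}.
\end{equation}
Then $\M_5(N)=2^mZ_m$ if $N=2m$, and $\M_5(N)=Z_m$ if $N=2m-1$.
\end{theorem}

For odd $N$, for instance, $T=z+7z^3+70z^5+\cdots$ and $U=4z+36z^3+444z^5+\cdots$. These terms give $Z_m=2$, $10$, $96$, $1848$, $70560$, $5386080$, $819624960$, in agreement with \cite[A374154]{OEIS}.

The last two theorems take up the questions of log-concavity and growth from \cite{Lee24}.

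\begin{theorem}\label{thm.lc}
For every $n\ge1$, the numbers $|O(2n+1;[2n+1]\setminus\{r\})|$, $1\le r\le 2n+1$, form a positive log-concave sequence.
\end{theorem}

\begin{theorem}\label{thm.asym}
Let $G$ be Catalan's constant, and let
\[
\tau=\exp\Big(\frac1{2\pi}\int_0^{\pi/2}\log\big(1+\sqrt{\cos\psi+\cos^2\psi}\,\big)\,d\psi\Big)\approx1.183 .
\]
There are positive constants $c_4$ and $c_5$ such that, as $n,N\to\infty$,
\begin{align}
|O(2n)|&\sim 2^{\,n^2+n/2+3/8}\exp\Big(-\frac{2Gn}{\pi}-\frac{7\zeta(3)}{16\pi^2}\Big),\label{eq.asO}\\
|D(2n+1)|&\sim(1+\sqrt2)^{1/2}e^{-G/\pi}\,n\,2^{n+1}\,|O(2n)|,\label{eq.asD}\\
\M_4(N)&\sim c_4\,2^{N(N+2)/4}\,\tau^N,\label{eq.as4}\\
\M_5(N)&\sim c_5\,2^{N(N+3)/8}\,\tau^N N^{1/16}.\label{eq.as5}
\end{align}
\end{theorem}

All five proofs rest on one change of variable, after which each Pfaffian falls under a confluent form of an identity of Okada \cite{Okada98}. Section \ref{sec.pre} sets up these tools. Theorems \ref{thm.factor} and \ref{thm.diag} are proved in Section \ref{sec.diag}, and Theorems \ref{thm.double}, \ref{thm.lc} and \ref{thm.asym} in Sections \ref{sec.double}, \ref{sec.lc} and \ref{sec.asym}. Section \ref{sec.open} lists questions that we leave open, and Appendix \ref{sec.app} evaluates the constants needed in Section \ref{sec.asym}.

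\section{Preliminaries}\label{sec.pre}

A prime never denotes a derivative. If $f=f(x)$, then $f'=f(x')$ for a second variable $x'$. A bar changes the sign of all variables, so that $\bar f=f(-x)$ and $\bar K=K(-x,-x')$. We put $f_1\wedge f_2=f_1f_2'-f_2f_1'$.

\subsection{Pfaffians}

Let $K=\sum K_{ij}x^ix'^j$ be antisymmetric and let $f$ be a power series. For even $n$, let $\pf_n(K)=\pf_n(K;f)$ be the Pfaffian of $[K_{ij}]_{0\le i,j<n}$. For odd $n$, let $\pf_n(K;f)$ be the Pfaffian of this matrix bordered by a last column holding the first $n$ coefficients of $f$.

Multiplication by a series $\lambda$ acts triangularly on coefficients, so
\begin{equation}\label{eq.unit}
\pf_n(\lambda\lambda'K;\lambda f)=\lambda(0)^n\pf_n(K;f).
\end{equation}
For the same reason, $\pf_n$ is unchanged if we expand in a variable $z=x+O(x^2)$ instead of $x$. Transformations of this kind are also used in \cite[Section 6]{BFK}.

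We need a weighted version of the minor summation formula of Okada \cite{Okada89} and Stembridge \cite{Stem}.

\begin{lemma}\label{lem.minor}
Let $f_1,f_2,\dots$ be series, all but finitely many divisible by $x^n$. For an $n$-set $I$, let $|f_I|$ be the determinant whose columns hold the first $n$ coefficients of the $f_i$, $i\in I$. Let $\nu(I)$ be the number of pairs $\{2\ell-1,2\ell\}$ meeting $I$ exactly once. With $J_\ell=f_{2\ell-1}+f_{2\ell}$, we have
\[
\sum_I s^{\nu(I)}|f_I|=\pf_n(K;sJ),\qquad K=\sum_\ell f_{2\ell-1}\wedge f_{2\ell}+s^2\sum_{i<j}J_i\wedge J_j,\quad J=\sum_\ell J_\ell .
\]
For $s=1$ we have $K=\sum_{i<j}f_i\wedge f_j$.
\end{lemma}

\begin{proof}
Work in the exterior algebra of the series modulo $x^n$. There $\pf_n(K;f)$ is the top coefficient of $e^K(1+f)$, and the left side is the top coefficient of
\[
\prod_\ell(1+sJ_\ell+f_{2\ell-1}\wedge f_{2\ell})=\prod_\ell e^{f_{2\ell-1}\wedge f_{2\ell}}(1+sJ_\ell).
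\]
Now apply repeatedly the identity $(1+a)(1+b)=e^{a\wedge b}(1+a+b)$, which holds for vectors $a,b$.
\end{proof}

\subsection{Hankel determinants and orthogonal polynomials}

For $a=\sum_{r\ge1}a_rz^r$ put $H_n(a)=\det_n[a_{i+j+1}]$. Call $a$ \emph{regular} if no $H_n(a)$ vanishes. In that case the functional $\mathcal L_a:\xi^r\mapsto a_{r+1}$ has monic orthogonal polynomials $P_n$. Let $R_n(\xi)$ be the result of applying $\mathcal L_a$, in the variable $\eta$, to $(P_n(\xi)-P_n(\eta))/(\xi-\eta)$. Put
\[
q_n=z^nP_n(1/z),\qquad p_n=z^nR_n(1/z),\qquad \kappa_n=H_{n+1}(a)/H_n(a).
\]
A superscript indicates the series when necessary. The following facts are classical \cite{Chihara}:
\begin{equation}\label{eq.op}
\begin{gathered}
q_na-p_n=\kappa_nz^{2n+1}+O(z^{2n+2}),\qquad P_{n-1}R_n-P_nR_{n-1}=\kappa_{n-1},\\
\det\nolimits_n[\xi a_{i+j+1}-a_{i+j+2}]=H_n(a)P_n(\xi).
\end{gathered}
\end{equation}
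If $a$ is odd, then $q_n$ is even and $p_n$ is odd, and sorting the indices by parity gives
\begin{equation}\label{eq.split}
H_n(a)=\det\nolimits_{\lceil n/2\rceil}[a_{2i+2j+1}]\,\det\nolimits_{\lfloor n/2\rfloor}[a_{2i+2j+3}].
\end{equation}

For regular $a$ and $b$ define
\[
K_{a,b}=\frac{(a'-a)(b'-b)}{z'-z},\qquad L_n(f)=[z^{2n}]\,f\,q^a_nq^b_n .
\]
The first formula of the next lemma is the confluent case of Okada's generalization of Schur's Pfaffian \cite{Okada98,IOTZ}. We give a direct proof, which also yields the bordered version.

\begin{lemma}\label{lem.okada}
We have $\pf_{2n}(K_{a,b})=H_n(a)H_n(b)$ and $\pf_{2n+1}(K_{a,b};f)=H_n(a)H_n(b)L_n(f)$.
\end{lemma}

\begin{proof}
If $Q$ is a polynomial of degree at most $2n$, then $[z^{2n}]Q(z)/(z-z_0)=-z_0^{-2n-1}Q(z_0)$. By \eqref{eq.op}, for any scalars $a_0,b_0$ and $z_0\ne0$ in an extension field,
\begin{equation}\label{eq.L}
L_n\Big(\frac{(a-a_0)(b-b_0)}{z-z_0}\Big)=-z_0^{-2n-1}\big(a_0q_n^a(z_0)-p_n^a(z_0)\big)\big(b_0q_n^b(z_0)-p_n^b(z_0)\big).
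\end{equation}
Apply this to $K=K_{a,b}$ in the variable $z'$, over the field of Laurent series in $z$. The result is $-\kappa_n^a\kappa_n^bz^{2n+1}+O(z^{2n+2})$. Thus $\sum_{j\le 2n}K_{ij}L_n(z^j)$ vanishes for $i\le2n$, and equals $-\kappa^a_n\kappa^b_n$ for $i=2n+1$.

Since $L_n(z^{2n})=1$, we may replace column $2n$ by this combination of columns, and do the same to row $2n$, without changing the Pfaffians. This gives $\pf_{2n+2}(K)=\kappa_n^a\kappa_n^b\pf_{2n}(K)$ and $\pf_{2n+1}(K;f)=L_n(f)\pf_{2n}(K)$.
\end{proof}

\subsection{A change of variable}

From now on $x=\tan\theta$, $c=\cos2\theta$, $d=\sin2\theta$, and
\[
z=\frac{\sin4\theta}4=\frac{x(1-x^2)}{(1+x^2)^2},\qquad w=c-d=\frac{1-2x-x^2}{1+x^2},\qquad \varphi=\frac{1+x}{1-x},\qquad X=x\varphi .
\]
Then $w=\sqrt{1-4z}=(1-X)/(1+X)$ and $1+X=(1+x^2)/(1-x)$. Consequently
\begin{equation}\label{eq.ww}
w+w'=\frac{2(1-XX')}{(1+X)(1+X')}=\frac{2(1+xx')(1-x-x'-xx')}{(1+x^2)(1+x'^2)},\qquad K_{1-w,a}=\frac{4(a'-a)}{w+w'} .
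\end{equation}
We have $1-w=2\sum C_rz^{r+1}$ and $1/w=\sum\binom{2r}rz^r$, with the well-known Hankel determinants
\begin{equation}\label{eq.cat}
H_n(1-w)=2^n,\qquad \det\nolimits_{n+1}\Big[\binom{2i+2j}{i+j}\Big]=2^n .
\end{equation}
Since $c=(w+\bar w)/2$, we also have
\begin{equation}\label{eq.tan}
\tan2\theta=\frac{1-\sqrt{1-16z^2}}{4z}=2\sum_{r\ge0}4^rC_rz^{2r+1},\qquad \tan2\theta-\tan\theta=\frac{1-c}{2z}=\sum_{r\ge0}C_{2r+1}z^{2r+1}.
\end{equation}

\subsection{Densities}\label{sec.dens}

We say that $a$ has \emph{density} $\omega$ if $a_{r+1}=\frac4\pi\int_{-1}^1(4u)^r\omega(u)\,du$ for all $r\ge0$. We then write $\Delta_n(\omega)=H_n(a)$. A non-zero series with a non-negative density is regular. Put $v=|u|$ and
\begin{gather*}
\omega_0=(1-u^2)^{-1/2},\qquad \omega_1=(1+u)\omega_0,\qquad \omega_2=(1-u^2)\omega_0,\\
g=\sqrt v+\sqrt{1+v},\qquad h=1+\sqrt{v+v^2},\qquad \tilde g=2g\big(2+v-2\sqrt{v+v^2}\big).
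\end{gather*}
By the beta integral, the series $\tan4\theta$, $\tan2\theta$, $\tan2\theta-\tan\theta$ and $1/w-1$ have the densities $\omega_0$, $\omega_2$, $\sqrt{v(1-v)}$ and $\mathbf 1_{u>0}\sqrt{u/(1-u)}$, respectively. Hence $x=\tan\theta$ has the density
\[
\rho=\omega_2-\sqrt{v(1-v)}=\frac{\omega_2}{g\sqrt{1+v}} .
\]

The series $T$ and $U$ of Theorem \ref{thm.double} have densities $\omega_2\Phi_T$ and $\omega_0\Phi_U$, where
\begin{equation}\label{eq.Phi}
(\Phi_T,\Phi_U)=\Big(1,\ \frac{\sqrt v\,h}{2g}\Big)\ \text{ for even $N$},\qquad
(\Phi_T,\Phi_U)=\Big(\frac{2\sqrt v}{\tilde g},\ \frac h2\Big)\ \text{ for odd $N$}.
\end{equation}
Three of these follow by linearity, because $\sin2\theta/\cos4\theta$ is the odd part of $1/w$. For $T=\sin\theta/\cos3\theta$, note that $\theta\mapsto z$ maps the strip $|\re\theta|<\pi/8$ conformally onto the plane slit along the real rays $|z|\ge1/4$, and that $T$ is bounded on this strip. By Stieltjes inversion, its density is $\im T$ at $z=1/(4v)+i0$. At that point $w=-i\sqrt{1/v-1}$ and $\bar w=\sqrt{1/v+1}$. Substituting into $T=(\bar w-w)/(w+\bar w+2w\bar w)$ gives
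\[
\im T=\frac{\omega_2\sqrt v}{(2-v)\sqrt{1+v}-v^{3/2}},
\]
and the denominator equals $\tilde g/2$.

\section{Enumeration of diagonally and off-diagonally symmetric tilings}\label{sec.diag}

\subsection{Proof of Theorem \ref{thm.factor}}

Let $\mathcal A=\sum a_{i,j}x^{i-1}x'^{j-1}$. By \eqref{eq.rec} and antisymmetry,
\[
(1-x-x'-xx')\,\mathcal A=(x'-x)\Big(t-\frac{kxx'}{1+xx'}\Big).
\]
Put $\gamma=1-k/t$, $a=x/(1-\gamma x^2)$ and $\lambda=(1-\gamma x^2)/(1+x^2)$. By \eqref{eq.ww},
\begin{equation}\label{eq.A}
\mathcal A=\frac{t(x'-x)(1+\gamma xx')}{(1+xx')(1-x-x'-xx')}=\frac t2\,\lambda\lambda'K_{1-w,a}.
\end{equation}
The series $a$ is regular over $\mathbb Q(k,t)$, since it specializes to $x$ at $\gamma=0$. Lemma \ref{lem.okada}, \eqref{eq.unit} and \eqref{eq.cat} give $\pf A_{[2n]}(k,t)=t^nH_n(a)$.

We now pass to the reciprocal series, a classical step. The determinant $H_n(a)$ is the leading $n\times n$ minor of the coefficient matrix of $(a'-a)/(z'-z)$. With $b=1/z-1/a$ we have
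\[
\frac za\cdot\frac{z'}{a'}\cdot\frac{a'-a}{z'-z}=1+zz'\,\frac{b'-b}{z'-z}.
\]
Multiplication by $z/a$ is unitriangular, so $H_n(a)=H_{n-1}(b)$. Since $1/z-1/x+x=4x/(1-x^2)$, equation \eqref{eq.tan} gives
\[
tb=2t\tan2\theta-k\tan\theta=\sum_{r\ge0}m_rz^{2r+1}.
\]
Therefore $\pf A_{[2n]}(k,t)=tH_{n-1}(tb)$, and this equals $t\,o_{n-1}(k,t)o_n(k,t)$ by \eqref{eq.split}. The formula for $|O(2n)|$ follows from \eqref{eq.lee} and $A(2,2)=2A(1,1)$. \qed

\subsection{Proof of Theorem \ref{thm.diag}}

We use the lattice paths of \cite[Sections 2.3 and 3.2]{Lee23}. Diagonally symmetric tilings of $AD(N)$ correspond to non-intersecting families of paths with steps $(1,0)$, $(0,1)$ and $(1,1)$. The paths start at $u_i=(1-i,0)$, $1\le i\le N$, and take no step along the line through these points. They end at some $N$ of the points $v_{2\ell+1}=(-\ell,\ell)$ and $v_{2\ell+2}=(-\ell,\ell+1)$, $\ell\ge0$. The $\ell$th cell is non-zero precisely when exactly one of $v_{2\ell-1},v_{2\ell}$ is an endpoint. The two sets of points are compatible, so the Lindstr\"om--Gessel--Viennot theorem applies to each choice of endpoints.

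Hence $\M_4(N;s)$ is the sum in Lemma \ref{lem.minor}, with $n=N$, where $[x^{i-1}]f_j$ counts the paths from $u_i$ to $v_j$. A rising step followed by any number of steps $(1,0)$ has generating function $\varphi$. So $f_1=1$, $f_2=\varphi$ and $f_{j+2}=Xf_j$.

For any sequence with $f_{j+2}=Xf_j$, write $f_j=(1+X)\hat f_j$ and $\hat J=\hat f_1+\hat f_2$. Summing the geometric series in Lemma \ref{lem.minor} gives
\begin{equation}\label{eq.KJ}
K=\frac{f_1\wedge f_2}{1-XX'}+\frac{s^2J_1J_1'(X'-X)}{(1-X)(1-X')(1-XX')}
=\frac{2\hat f_1\wedge\hat f_2+s^2\hat J\hat J'(1/w'-1/w)}{w+w'},\qquad J=\frac{\hat J}w .
\end{equation}
In our case $(\hat f_1,\hat f_2)=(1-x,1+x)/(1+x^2)$, and by \eqref{eq.unit} we may drop the denominator. Then $J=2/w$ and $K=K_{1-w,a}$, where
\[
a=x+s^2(1/w-1)=\sum_{r\ge0}\mu_rz^{r+1}.
\]
For real $s$ this series is regular by Section \ref{sec.dens}. The even case now follows from Lemma \ref{lem.okada} and \eqref{eq.cat}. The odd case follows from \eqref{eq.cat} and the next lemma, applied with $T=1-w$, $U=a$ and $F=1/w$. \qed

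\begin{lemma}\label{lem.border}
Let $T$ and $U$ be regular and let $F=(1-T)/(1-4z)$. Put $Y_n=P^T_n(4)-R^T_n(4)$ and $\tilde Y_n=P^U_n(4)$. Then
\[
\pf_{2n+1}(K_{T,U};F)=H_n(T)H_n(U)Y_n\tilde Y_n=\det\nolimits_{n+1}[F_{i+j}]\,\det\nolimits_n[4U_{i+j+1}-U_{i+j+2}].
\]
\end{lemma}

\begin{proof}
We have $L_n(F)=[z^{2n}](q^T_n-p^T_n)q^U_n/(1-4z)=Y_n\tilde Y_n$, which gives the first equality. By \eqref{eq.op}, it remains to show that $\det_{n+1}[F_{i+j}]=H_n(T)Y_n$.

The functional $\mathcal F:\xi^r\mapsto F_r$ satisfies $\mathcal F(1)=1$ and $\mathcal F((4-\xi)Q)=\mathcal L_T(Q)$ for every polynomial $Q$. Hence $\mathcal F(P_n^T)=Y_n$. Compute the Gram determinant of $\mathcal F$ with the rows $1,\xi-4,\dots,(\xi-4)\xi^{n-1}$ and the columns $1,\dots,\xi^{n-1},P^T_n$. The last column is $(Y_n,0,\dots,0)$, and expansion along it gives $H_n(T)Y_n$.
\end{proof}

\section{Enumeration of tilings symmetric in both diagonals}\label{sec.double}

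In this section $m=\lceil N/2\rceil$.

\subsection{Auxiliary results}

Let $(f_1,f_2)=(1,\varphi)$ for even $N$, let $(f_1,f_2)=(\varphi^{1/2},x\varphi^{1/2})$ for odd $N$, and let $f_{j+2}=Xf_j$. The first lemma adapts the familiar description of Aztec diamond tilings by interlacing particles to a region with two free sides.

\begin{lemma}\label{lem.quad}
$\M_5(N)$ is the sum of the maximal minors of the $m\times2N$ matrix whose columns hold the first $m$ coefficients of $\bar f_N,\dots,\bar f_1,f_1,\dots,f_N$.
\end{lemma}

\begin{proof}
Write $(i,j)$ for the square $[i-1,i]\times[j-1,j]$. Call it \emph{inner} if $i,j\ge1$ and $i+j\le N+1$. Call the squares $(0,j)$ and $(i,0)$ with $1\le i,j\le N$ \emph{outer}. A tiling with both symmetries amounts to a covering of the inner squares by disjoint dominoes, each formed by an inner square and an inner or outer square.

\emph{Layer} $\ell$ consists of the inner and outer squares with $i+j=\ell$. It is white if $\ell\equiv N\pmod 2$, and black otherwise. For $1\le\ell\le N$, the $\ell+1$ squares of layer $\ell$ and the $\ell$ inner squares of layer $\ell+1$ alternate along a zigzag.

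Put $r(\ell)=\lfloor(\ell-1)/2\rfloor$ for white layers and $r(\ell)=\lfloor\ell/2\rfloor$ for black layers. We attach a series to each square in the layers $1,\dots,N$. For a white square, let $f(i,j)=x^{r(i+j)}\varphi^{(j-i)/2}$. For a black square, let $f(i,j)$ be the sum of $f$ over its inner neighbours in layer $i+j+1$. Since $x(1+\varphi)=\varphi-1$,
\begin{equation}\label{eq.diff}
f(i,j)=f(i-1,j)-f(i,j-1)\qquad\text{for inner black squares.}
\end{equation}

A \emph{partial tiling of level $\ell$} is a covering of the inner squares in the layers above $\ell$ by disjoint dominoes, each containing such a square. Let $\Gamma_\ell$ consist of layer $\ell$ and the outer squares of higher layers, ordered by $j-i$. The \emph{particles} of the partial tiling are the covered black squares and the uncovered white squares of $\Gamma_\ell$. We claim that there are always $m-r(\ell)$ particles, and that the number of partial tilings with particle set $I$ is
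\begin{equation}\label{eq.claim}
\det\big[\,[x^p]\,\varepsilon_\ell(\sigma)f(\sigma)\,\big]_{r(\ell)\le p<m,\ \sigma\in I}.
\end{equation}
Here $\varepsilon_\ell(i,0)=(-1)^{r(i)-r(\ell)}$, and $\varepsilon_\ell=1$ on all other squares.

For $\ell=N$, one square of layer $N$ is left uncovered, and each choice occurs once. This agrees with \eqref{eq.claim}, because $r(N)=m-1$. To pass from level $\ell+1$ to level $\ell$, we match the uncovered inner squares of layer $\ell+1$ into layer $\ell$.

\emph{Case 1: layer $\ell$ is black.} Then $r(\ell)=r(\ell+1)$. The inner particles move to distinct neighbours in layer $\ell$ and keep their order. Expanding the columns of \eqref{eq.claim} that belong to layer $\ell$, by the definition of $f$, produces exactly these moves.

\emph{Case 2: layer $\ell$ is white.} Then $r(\ell)=r(\ell+1)-1$. The matching along the zigzag exists precisely when the new particles $\sigma_0<\dots<\sigma_e$ of layer $\ell$ alternate with the old inner particles, starting and ending with a new one. It is then unique.

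If $I$ misses layer $\ell$, then the first row of \eqref{eq.claim} vanishes, as it should. Otherwise, replace each column $f(\sigma_i)$ with $i\ge1$ by $f(\sigma_i)-f(\sigma_{i-1})$. By \eqref{eq.diff}, this is the sum of $f$ over the inner squares of layer $\ell+1$ between $\sigma_{i-1}$ and $\sigma_i$. The first row now has a single non-zero entry, a $1$ in column $\sigma_0$. Expansion along this row gives one minus sign for each particle $(i,0)$ with $i>\ell$, which turns $\varepsilon_\ell$ into $\varepsilon_{\ell+1}$. By multilinearity, we obtain the sum of \eqref{eq.claim} at level $\ell+1$ over all interlacing configurations.

The claim follows. At level $1$ the partial tilings are the full coverings, $r(1)=0$, and $\Gamma_1$ is the set of outer squares. Finally, $f(0,j)=f_j$, and $\varepsilon_1(i,0)f(i,0)=\bar f_i$ because $\bar\varphi=1/\varphi$.
\end{proof}

\begin{lemma}\label{lem.Z}
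Let $T$ and $U$ be odd regular series, and define $F$, $W_n$ and $Z_m$ from them as in Theorem \ref{thm.double}. Then $\pf_m(K_{T,U}+\bar F\wedge F;\,F+\bar F)=Z_m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $m=2n+1$. Since $\bar F\wedge F=\bar F\wedge(F+\bar F)$, this term can be removed by row and column operations using the border. The polynomials $q_n$ are even, so $L_n(\bar F)=L_n(F)$. Now apply Lemma \ref{lem.border}.

Let $m=2n$. With the notation of Lemma \ref{lem.border}, put
\[
(q,p)=Y_{n-1}(q^T_n,p^T_n)-Y_nz\,(q^T_{n-1},p^T_{n-1}),\qquad
(\tilde q,\tilde p)=\tilde Y_{n-1}(q^U_n,p^U_n)-\tilde Y_nz\,(q^U_{n-1},p^U_{n-1}).
\]
These polynomials have degree at most $n$, and both $qT-p$ and $\tilde qU-\tilde p$ are $O(z^{2n})$. By \eqref{eq.op} and parity,
\begin{gather*}
4^nq(\tfrac14)=4^np(\tfrac14)=\kappa^T_{n-1},\qquad \tilde q(\tfrac14)=0,\qquad 4^n\tilde p(\tfrac14)=\kappa^U_{n-1},\\
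4^n(q+p)(-\tfrac14)=2Y_{n-1}Y_n,\qquad 4^n\tilde q(-\tfrac14)=2\tilde Y_{n-1}\tilde Y_n .
\end{gather*}
Let $L(f)=[z^{2n-1}]\,fq\tilde q/(1-4z)$. For a polynomial $Q$ of degree at most $2n$, one checks on monomials that
\[
[z'^{\,2n-1}]\frac{Q(z')}{(z'-z)(1-4z')}=\frac{4^{2n}Q(\frac14)-z^{-2n}Q(z)}{1-4z},\qquad
[z^{2n-1}]\frac{Q(z)}{1-16z^2}=\frac{4^{2n}}8\big(Q(\tfrac14)-Q(-\tfrac14)\big).
\]
Use the first identity with $Q(z')=(p'-q'T)(\tilde p'-\tilde q'U)$. It shows that $L$, applied to $K_{T,U}$ in the variable $z'$, gives $\kappa^T_{n-1}\kappa^U_{n-1}F=(W_n/W_{n-1})F$ modulo $z^{2n}$. The second identity, with $Q=(q+p)\tilde q$, gives $L(\bar F)=-\frac12Y_{n-1}Y_n\tilde Y_{n-1}\tilde Y_n$.

Regard $K=K_{T,U}$ as a $2n\times 2n$ matrix and $F,\bar F$ as column vectors. The formula for a rank-two perturbation of a Pfaffian gives
\[
\pf(K+\bar F\wedge F)=\pf(K)\,(1-\bar F^{\intercal}K^{-1}F)=W_n-W_{n-1}L(\bar F).
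\]
Since $Z_{2j+1}=2W_jY_j\tilde Y_j$, the right side equals $Z_{2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.double}}

Let $K$ and $J$ be given by \eqref{eq.KJ} with $s=1$. The series $f_j$ with $j>N$ are divisible by $x^m$, so Lemmas \ref{lem.minor} and \ref{lem.quad} give
\begin{equation}\label{eq.M5}
\M_5(N)=\pf_m(K-\bar K+\bar J\wedge J;\,J+\bar J).
\end{equation}
By \eqref{eq.unit}, we may remove from $\hat f_1$ and $\hat f_2$ a common even factor with constant term $1$. We remove $1/(1+x^2)$ for even $N$, and $\sqrt{1-x^2}/(1+x^2)$ for odd $N$.

Write $\hat Jw=\lambda-\delta$ and $J=J_+ +J_-$, where $\lambda,J_+$ are even and $\delta,J_-$ are odd. The table lists these data and defines two more series $B$ and $E$.
\[
\begin{array}{c|c|c|c|c|c|c}
N&(\hat f_1,\hat f_2)&\lambda&\delta&J_-&B&E\\ \hline
\text{even}&(1-x,1+x)&2c&2d&2d/\cos4\theta&J_+-2&J_-+2x\\
\text{odd}&(1,x)&2c-1&x&(d+xc)/\cos4\theta&J_+-1&J_-+2d+x
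\end{array}
\]
In both cases $\delta=\lambda T$, so $J=(\lambda-\delta)/w^2=\lambda F$. In both cases we also have $E=2\lambda U$. For even $N$, this follows from $x/c=\tan2\theta-\tan\theta$ and $d/(c\cos4\theta)=\tan4\theta-\tan2\theta$. For odd $N$, substitute $d=x(1+c)$ and $\cos4\theta=2c^2-1$ to get $E=2x(1+c)^2(2c-1)/\cos4\theta$.

Since $4(z'-z)=w^2-w'^2$, equation \eqref{eq.KJ} gives
\[
4(z'-z)K=2(w-w')\,\hat f_1\wedge\hat f_2+(\lambda-\delta)J'+(\lambda'-\delta')J-2\hat J\hat J'.
\]
Average this identity with its image under $(x,x')\mapsto(-x,-x')$, and use $w=c-d$ and $xd=1-c$. In both cases the result is
\[
2(z'-z)(K-\bar K)=\lambda B'+\lambda'B-\delta E'-\delta'E .
\]
Setting $x'=x$ shows that $B=TE=2\lambda TU$. The right side is therefore $2\lambda\lambda'(T'-T)(U'-U)$, which means that $K-\bar K=\lambda\lambda'K_{T,U}$.

The series $T$ and $U$ are odd, and they are regular by \eqref{eq.Phi}. Now \eqref{eq.M5}, \eqref{eq.unit} and Lemma \ref{lem.Z} give $\M_5(N)=\lambda(0)^mZ_m$. \qed

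\section{Log-concavity}\label{sec.lc}

Fix $n\ge1$. In this section $P_n,R_n,q_n,p_n$ belong to the series $x=\tan\theta$, and
\[
\Psi(y)=\frac1{|O(2n)|}\sum_{r=1}^{2n+1}|O(2n+1;[2n+1]\setminus\{r\})|\,y^{r-1}.
\]
This polynomial is not real-rooted: for $n=1$ it is $1+y+y^2$. We instead confine its zeros to a crescent, and then group them into log-concave factors.

\subsection{Auxiliary results}

\begin{lemma}\label{lem.Psi}
With $z_0=y(1-y^2)/(1+y^2)^2$, we have
\[
\Psi(y)=\frac{(1+y^2)^{2n}}{(1-y)^{2n+1}}\big((1-y)q_n(z_0)-(1+y)p_n(z_0)\big).
\]
In particular, $\Psi(y)=1+(2n-1)y+O(y^2)$ and $y^{2n}\Psi(1/y)=\Psi(y)$.
\end{lemma}

The two consequences were first obtained in \cite{Lee24}.

\begin{proof}
Expand a bordered Pfaffian along its border. By \eqref{eq.lee}, \eqref{eq.A} with $k=t=2$, and Lemma \ref{lem.okada},
\[
|O(2n)|\,\Psi(y)=\pf_{2n+1}\Big(\mathcal A;\frac1{1+yx}\Big)=|O(2n)|\,L_n\Big(\frac{1+x^2}{1+yx}\Big),
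\]
where $L_n$ belongs to the pair $x$, $1-w$. Let $x_0=(1-y)/(1+y)$, and let $w_0$ be the value of $w$ at $x=y$. From \eqref{eq.ww} and $(w-w_0)/(z_0-z)=4/(w+w_0)$ we get
\[
\frac{1+x^2}{1+yx}=-\frac{1+y}{2(1+y^2)}\cdot\frac{(x-x_0)(w_0-w)}{z-z_0}.
\]
So \eqref{eq.L} applies, with $a_0=x_0$ and $b_0=1-w_0$.

The expression $(1-w)q_n^{1-w}-p_n^{1-w}$ is a polynomial in $w$ of degree at most $2n+1$, and its expansion begins with $2z^{2n+1}$. It therefore equals $2((1-w)/2)^{2n+1}$. Since $(1-w_0)/(2z_0)=(1+y^2)/(1-y)$, the formula follows. For the last assertions, note that $q_n=1+O(z^2)$ is even, that $p_n=z+O(z^3)$ is odd, and that $y\mapsto1/y$ changes the sign of $z_0$.
\end{proof}

\begin{lemma}\label{lem.zeros}
Every zero $y$ of $\Psi$ satisfies $\big|1-|y|^2\big|\le-2\re y$. The only possible real zero is $-1$.
\end{lemma}

\begin{proof}
There is no zero $y\ge0$, and the points $-1,\pm i$ satisfy the inequality. Let $y$ be any other zero, and write $x_0=(1-y)/(1+y)=\tan\vartheta$. Then $z_0=\frac14\sin4\vartheta=x_0(1-x_0^2)/(1+x_0^2)^2$. Put $\xi=1/z_0$. The polynomials $P_n$ and $R_n$ are coprime, so Lemma \ref{lem.Psi} gives
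\begin{equation}\label{eq.gauss}
x_0=\frac{R_n(\xi)}{P_n(\xi)}=\sum_{j=1}^n\frac{\pi_j}{\xi-\xi_j}.
\end{equation}
Here $\pi_j>0$ and $\xi_j\in(-4,4)$ are the Gauss quadrature weights and nodes of the positive measure $d\mu(\eta)=\rho(\eta/4)\,d\eta/\pi$.

If $y<0$, then $|x_0|>1$ and $|\xi|\ge4$, and $\xi$ and $x_0$ have opposite signs. This contradicts \eqref{eq.gauss}, so $y$ is not real. Replacing $y$ by its inverse or its conjugate, we may assume that $\im\vartheta>0$ and $0\le\re\vartheta\le\pi/2$.

Suppose that $\re\vartheta<\pi/8$. Then $\xi\notin[-4,4]$ and $x_0=\int d\mu(\eta)/(\xi-\eta)$. By orthogonality,
\[
P_n(\xi)\big(x_0P_n(\xi)-R_n(\xi)\big)=\int\frac{P_n(\eta)^2\,d\mu(\eta)}{\xi-\eta}\ne0,
\]
which contradicts \eqref{eq.gauss}. Suppose next that $\pi/8\le\re\vartheta\le3\pi/8$. Then $\im z_0\le0$, so $\im\xi\ge0$, and \eqref{eq.gauss} gives $\im x_0\le0$. This is impossible, because $\im\vartheta>0$.

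Hence $3\pi/8<\re\vartheta\le\pi/2$. Since $-y=\tan(\vartheta-\pi/4)$, the number
\[
e^{2i(\vartheta-\pi/4)}=\frac{1-|y|^2-2i\re y}{|1+iy|^2}
\]
has argument in $(\pi/4,\pi/2]$. This gives the inequality.
\end{proof}

Call a polynomial \emph{good} if its coefficients are positive and log-concave. A product of good polynomials is good \cite[Proposition 2]{Stanley}. Put
\[
Q_{B,E}=1+By+(E+2)y^2+By^3+y^4 .
\]

\begin{lemma}\label{lem.pair}
Let $B>4$, $2B-4\le E\le2B-3$ and $0\le e\le b$. Then $Q_{b,e}Q_{B,E}$ and $(1+by+y^2)Q_{B,E}$ are good.
\end{lemma}

\begin{proof}
Both products are palindromic. The coefficients of the first begin with $1$, $l_1=B+b$, $l_2=E+4+bB+e$, $l_3=3B+b(E+3)+eB$ and $l_4=2(E+3)+2bB+e(E+2)$. Then
\begin{align*}
l_1^2-l_2&=[B^2-E-4]+[bB-e]+b^2,\\
l_2^2-l_1l_3&=[(E+4)^2-3B^2]+B[b(E+2)-eB]+b^2[B^2-E-3]+e(2E+8+bB+e),\\
l_3^2-l_2l_4&=[9B^2-2(E+3)(E+4)]+b^2[(E+3)^2-2B^2]+e^2[B^2-E-2]\\
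&\qquad+e[6B^2-(E+2)(E+4)-2(E+3)]+b(2+e)B(E+2),\\
l_4-l_3&=[2E+6-3B]+b[2B-E-3]+e[E+2-B].
\end{align*}
The coefficients of the second begin with $1$, $l_1=B+b$, $l_2=E+3+bB$ and $l_3=2B+b(E+2)$. Then
\begin{align*}
l_1^2-l_2&=[B^2-E-3]+bB+b^2,\\
l_2^2-l_1l_3&=[(E+3)^2-2B^2]+b^2[B^2-E-2]+bB(E+2),\\
l_3-l_2&=[2B-E-3]+b[E+2-B].
\end{align*}
Each square bracket is non-negative, as one sees by inserting the appropriate bound on $E$ and using $B>4$ and $e\le b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lc}}

By Lemma \ref{lem.Psi}, $\Psi=\prod_{j=1}^n(1+\sigma_jy+y^2)$ with $\sum\sigma_j=2n-1$. By Lemma \ref{lem.zeros}, the real $\sigma_j$ lie in $[0,2]$. Pair each non-real $\sigma_j$ with its conjugate, and pair the real ones arbitrarily. This writes $\Psi$ as a product of at most one quadratic and of quartics $Q_{B,E}$, where $B$ and $E$ are the sum and the product of a pair.

We claim that each quartic satisfies
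\begin{equation}\label{eq.BE}
0\le B<6,\qquad E\ge0,\qquad E+2\ge B,\qquad (E+4)^2\le4B^2+16 .
\end{equation}
For a real pair, this follows from $B\le4$, $E\le B^2/4$ and $(\sigma_i-1)(\sigma_j-1)\ge-1$. For a conjugate pair, write a zero as $-e^{\alpha+i\beta}$. Lemma \ref{lem.zeros} says that $|\sinh\alpha|\le\cos\beta$. We have $B=4\cosh\alpha\cos\beta\in[0,4\sqrt2]$ and $E=4(\sinh^2\alpha+\cos^2\beta)\ge B^2/4$. Moreover,
\[
(E+4)^2-4B^2=16(1+\sinh^2\alpha-\cos^2\beta)^2\le16 .
\]
This proves \eqref{eq.BE}. We distinguish three kinds of quartics.
\begin{itemize}
\item If $B\ge2$, then $E+4\le2\sqrt{B^2+4}\le B^2+2$, so the quartic is good.
\item If moreover $B>4$, call it \emph{large}. It comes from a conjugate pair, so $E\ge B^2/4\ge2B-4$. Also $E\le2\sqrt{B^2+4}-4\le2B-3$.
\item If $B<2$, call it \emph{small}. Then \eqref{eq.BE} gives $E\le B^2/2\le B$.
\end{itemize}
The quadratic $1+\sigma y+y^2$, if present, is good when $\sigma\ge1$. We call it small otherwise.

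Give each quartic the score $B-4$, and the quadratic the score $\sigma-2$. The scores add up to $-1$. A large factor scores less than $2$, a small quartic less than $-2$, and a small quadratic less than $-1$. All other scores are at most $0$. If the small factors outnumbered the large ones, the total would be less than $-1$.

Hence each small factor can be multiplied by its own large factor, and these products are good by Lemma \ref{lem.pair}. Thus $\Psi$ is a product of good polynomials. \qed

\section{Asymptotic enumeration}\label{sec.asym}

\subsection{Extension of a Szeg\H o-type theorem}

For a real function $V$ on $[-1,1]$, put $V_r=\frac1\pi\int_0^\pi V(\cos\psi)\cos r\psi\,d\psi$, and let $\ip V{\tilde V}=\sum_{r\ge1}rV_r\tilde V_r$. Let $\varpi=(1-u)^\alpha(1+u)^\beta$ with $\alpha,\beta>-1$, and let $\gamma\ge0$. For a polynomial $V$, a theorem of Deift, Its and Krasovsky \cite[Theorem 1.20]{DIK} gives
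\begin{equation}\label{eq.DIK}
\frac{\Delta_n(\varpi v^\gamma e^V)}{\Delta_n(\varpi)}\sim \mathcal E\,n^{\gamma^2/4}\,\Gamma^{\,n+(\alpha+\beta)/2}\,e^{-\alpha V(1)/2-\beta V(-1)/2},
\end{equation}
where
\[
\Gamma=2^{-\gamma}e^{V_0},\qquad
\mathcal E=\frac{\mathcal G(1+\gamma/2)^2}{\mathcal G(1+\gamma)}\exp\Big(\frac12\ip VV+\frac\gamma2\big(V_0-V(0)\big)\Big),
\]
and $\mathcal G$ is the Barnes function. Our functions $V$ are not smooth at $u=0$, so we need an extension.

Let $\mathcal V$ be the space of those $V$ for which $V(\cos\psi)$ is absolutely continuous with derivative in $L^{3/2}(0,\pi)$. Let $\|V\|$ be the norm of that derivative. Polynomials are dense in $\mathcal V$. By the Hausdorff--Young and H\"older inequalities, $\sum_{r\ge1}|V_r|\le C\|V\|$ and $\ip VV\le C\|V\|^2$. Here and below, $C$ denotes an absolute constant.

\begin{proposition}\label{prop.szego}
Formula \eqref{eq.DIK} holds for $V\in\mathcal V$ in each of the following cases:
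\begin{enumerate}
\item $\gamma=0$ and $-\frac12\le\alpha,\beta\le\frac52$;
\item $\gamma=\frac12$, $V$ is even, and $\varpi\in\{\omega_0,\omega_1,\omega_2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $V_0=0$. By Heine's formula,
\[
\Lambda_n(V):=\log\frac{\Delta_n(\varpi v^\gamma e^V)}{\Delta_n(\varpi v^\gamma)}=\log\mathbb E\exp\sum_{i=1}^nV(u_i),
\]
where $u_1<\dots<u_n$ have density proportional to $\prod_{i<j}(u_j-u_i)^2\prod_i\varpi(u_i)|u_i|^\gamma$. Thus $\Lambda_n$ is convex and $\Lambda_n(0)=0$. It suffices to prove
\begin{equation}\label{eq.bound}
\Lambda_n(V)\le C(\|V\|+\|V\|^2).
\end{equation}
Indeed, $\Lambda_n(V)\ge-\Lambda_n(-V)$, so \eqref{eq.bound} makes the convex functions $\Lambda_n$ uniformly bounded on balls, and hence uniformly Lipschitz on balls. Their limit on polynomials, given by \eqref{eq.DIK}, is continuous in $\|V\|$. The convergence then extends to $\mathcal V$, or to its even part.

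\emph{Case 1.} Write $V$ as the sum of an increasing and a decreasing function, each of norm at most $\|V\|$. By convexity and the reflection $u\mapsto-u$, we may assume that $V$ is increasing. Write $E^n_{\alpha,\beta}=e^{\Lambda_n(V)}$.

The joint density is log-supermodular, because the chamber $u_1<\dots<u_n$ is a sublattice and $\partial_i\partial_j\log(u_j-u_i)^2>0$. By the continuous FKG inequality \cite{KR}, increasing functions are therefore positively correlated. This gives
\[
E^n_{\alpha,\beta}\le E^n_{-1/2,\,5/2}\le e^{-V(-1)}E^{n+1}_{-1/2,\,1/2}.
\]
The first inequality holds because lowering $\alpha$ or raising $\beta$ multiplies the density by an increasing function. For the second, condition the ensemble of $n+1$ points on the decreasing event $u_1<-1+\varepsilon$. As $\varepsilon\to0$, the other points tend in law to the $n$-point ensemble with $\beta$ raised by $2$.

Let $e_r$ be the Fourier coefficients of $e^{V(\cos\psi)}$. The orthogonal systems $\cos(i+\frac12)\psi$ and $\sin(i+\frac12)\psi$ give $E^n_{\mp1/2,\pm1/2}=\det_n[e_{i-j}\pm e_{i+j+1}]$. The product of these two determinants is $\det_{2n}[e_{i-j}]$, which increases to $e^{\ip VV}$ by the strong Szeg\H o theorem \cite[Chapter 6]{Simon}. By Jensen's inequality, the logarithms of the two factors are at least $\pm\sum_{i<n}V_{2i+1}\ge-C\|V\|$. So each logarithm is at most $\ip VV+C\|V\|$. Together with $|V(-1)|\le C\|V\|$, this proves \eqref{eq.bound}.

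\emph{Case 2.} For an even density $\omega$, write \eqref{eq.split} as $\Delta_n(\omega)=\Delta^+_{\lceil n/2\rceil}(\omega)\Delta^-_{\lfloor n/2\rfloor}(\omega)$. Apply the last identity of \eqref{eq.op} to $\Delta$ at $\xi=4$, and to $\Delta^\pm$ at $\xi^2=16$. This gives
\[
\Delta_{2r}((1\pm u)\omega)=\Delta_r^+((1-u^2)\omega)\,\Delta^-_r(\omega),\qquad
\Delta_{2r+1}((1\pm u)\omega)=\Delta_{r+1}^+(\omega)\,\Delta^-_r((1-u^2)\omega).
\]
So for each of the three weights $\varpi$, our determinant is a product of two factors $\Delta^\pm$. In the variable $2u^2-1$, each factor is a constant multiple of a determinant from Case 1, with $\alpha=\pm\frac12$ and $\beta\in\{-\frac14,\frac34\}$. This substitution preserves $V_0$ and halves $\|V\|$. Hence \eqref{eq.bound} follows from Case 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm.asym}}

Every function $V$ below is continuous, with $\psi$-derivative $O(|\psi-\pi/2|^{-1/2})$, and so lies in $\mathcal V$. The Chebyshev polynomials give
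\[
\Delta_n(\omega_0)=2^{n^2+2n-1},\quad \Delta_n(\omega_1)=2^{n^2+n},\quad \Delta_n(\omega_2)=2^{n^2},\quad 4^n\Delta_n((1-u)\omega_2)=(n+1)2^{n^2+n}.
\]
By definition $(\log h)_0=4\log\tau$. Appendix \ref{sec.app} shows that $(\log g)_0=(\log\tilde g)_0=\log2$.

\emph{The off-diagonal classes.} Write $\rho=\omega_2e^V$, so that $e^{-V(\pm1)}=2+\sqrt2$. By Appendix \ref{app.O},
\begin{equation}\label{eq.VO}
V_0=-\frac{2G}\pi-\frac{\log2}2,\qquad
\frac12\ip VV=\frac38\log2+\frac G\pi-\frac12\log(1+\sqrt2)-\frac{7\zeta(3)}{16\pi^2}.
\end{equation}
In particular, $e^{(V_0-V(1))/2}=(1+\sqrt2)^{1/2}e^{-G/\pi}$. Theorem \ref{thm.diag} gives $|O(2n)|=2^n\Delta_n(\rho)$ and $|D(2n+1)|=2^{n+1}4^n\Delta_n((1-u)\rho)$. Proposition \ref{prop.szego}, with $(\alpha,\beta)=(\frac12,\frac12)$ and $(\frac32,\frac12)$, now yields \eqref{eq.asO} and \eqref{eq.asD}.

\emph{The diagonal class.} The series $x+1/w-1$ has density $\omega_1e^V$, where $e^V=\sqrt{1+v}/g$ for $u\le0$, and $e^V=h/(g\sqrt{1+v})$ for $u\ge0$. Thus $e^{V_0}=\tau^2/2$ and $e^{V(1)}=2^{-1/2}$. Theorem \ref{thm.diag} gives
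\[
\M_4(2n)=2^n\Delta_n(\omega_1e^V),\qquad \M_4(2n+1)=2^{3n+1}\Delta_n(\omega_2e^V).
\]
For both parities, Proposition \ref{prop.szego} yields \eqref{eq.as4} with $c_4=2^{-1/8}\exp\big(\frac12\ip VV-\frac14V(-1)\big)$.

\emph{Both diagonals.} Since $T=1$ at $z=1/4$, the series $zF$ has density $\omega_2\Phi_T/(4-4u)=\omega_1\Phi_T/4$. Hence
\[
W_n=\Delta_n(\omega_2\Phi_T)\Delta_n(\omega_0\Phi_U),\qquad Z_{2n+1}=\tfrac12\Delta_{n+1}(\omega_1\Phi_T)\Delta_n(\omega_1\Phi_U).
\]
By \eqref{eq.Phi}, $\Phi_T$ and $\Phi_U$ have the form $v^\gamma e^V$, one with $\gamma=0$ and the other with $\gamma=\frac12$. Moreover, $\Phi_T(1)=2\Phi_U(1)$. Attach the subscripts $T$ and $U$ to their constants in \eqref{eq.DIK}, and put
\[
\Omega_m=\mathcal E_T\mathcal E_U\,(m/2)^{1/16}\,2^{(m^2+2m-1)/2}\,\Gamma_T^{(m+1)/2}\,\Gamma_U^{(m-1)/2}.
\]
Proposition \ref{prop.szego} gives $Z_{2n+1}\sim\Omega_{2n+1}$ and $W_n\sim\Omega_{2n}/2$. Since $\Omega_{2n-1}\Omega_{2n+1}\sim2\Omega_{2n}^2$, equation \eqref{eq.Z} gives $Z_{2n}\sim\Omega_{2n}$ as well.

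The pair $(\Gamma_T,\Gamma_U)$ equals $(1,2^{-5/2}\tau^4)$ for even $N$, and $(2^{-1/2},\tau^4/2)$ for odd $N$. Theorem \ref{thm.double} therefore gives \eqref{eq.as5} along each parity of $N$, with the constants
\begin{align*}
c_5^{\mathrm{even}}&=\frac{2^{3/8}\mathcal G(5/4)^2}{\tau\,\mathcal G(3/2)}\exp\Big(\tfrac12\ip{\log h-\log g}{\log h-\log g}\Big),\\
c_5^{\mathrm{odd}}&=\frac{2^{1/8}\mathcal G(5/4)^2}{\tau\,\mathcal G(3/2)}\exp\Big(\tfrac12\ip{\log h}{\log h}+\tfrac12\ip{\log\tilde g}{\log\tilde g}\Big).
\end{align*}
These two constants are equal because of the identities
\begin{equation}\label{eq.two}
\ip{\log h}{\log g}=\ip{\log g}{\log g},\qquad \ip{\log g}{\log g}+\ip{\log\tilde g}{\log\tilde g}=\tfrac12\log2,
\end{equation}
which are proved in Appendix \ref{app.5}. \qed

\section{Open problems}\label{sec.open}

Our proof of Theorem \ref{thm.factor} is algebraic. It does not supply the combinatorial interpretations that Lee asked for in \cite[Section 5]{Lee23}.

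\begin{problem}
Find objects counted by the Hankel determinants $o_n$, and a bijective proof of $|O(2n)|=2^no_{n-1}o_n$.
\end{problem}

\begin{problem}
Do the two terms of $Z_{2n}$ in \eqref{eq.Z}, which are asymptotically equal, correspond to a natural division of the tilings into two sets?
\end{problem}

\appendix
\section{Calculation of the constants}\label{sec.app}

For $0\le\psi\le\pi/2$ and $v=\cos\psi$, put
\[
S=\sqrt{1+e^{2i\psi}}=\sqrt{v+v^2}+i\sqrt{v-v^2}.
\]
Then $g=|1+S|$, $\tilde g=|(1+S)(2-S)^2|$ and $h=\re(1+S)$. As functions of $e^{2i\psi}$, both $1+S$ and $2-S$ extend holomorphically to the unit disc and have no zeros on its closure. At the centre $S=1$, so $(\log g)_0=(\log\tilde g)_0=\log2$.

\subsection{Proof of \eqref{eq.VO}}\label{app.O}

Here $V=-\log g-\frac12\log(1+v)$. The value of $V_0$ follows from $\int_0^{\pi/2}\log(1+\cos\psi)\,d\psi=2G-\frac\pi2\log2$.

Put $B_r=4^{-r}\binom{2r}r$ and $I_r=\int_0^1y^{2r}(1+y^2)^{-1}dy$. We have
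\[
\sum_{r\ge1}\frac{B_ry^r}r=2\log\frac2{1+\sqrt{1-y}},\qquad
\int_0^{\pi/2}\tan\frac\psi2\,\sin2r\psi\,d\psi=2\sum_{j<r}\frac{(-1)^j}{2j+1}-\frac\pi2=2(-1)^{r-1}I_r .
\]
The first identity gives the Fourier coefficients of $\log g$. The second gives those of $\log(1+v)$, after an integration by parts. The odd coefficients of $V$ vanish, and $V_{2r}=(-1)^r(I_r/\pi+B_r/4)/r$. Hence
\[
\tfrac12\ip VV=\sum_{r\ge1}\frac1r\Big(\frac{I_r}\pi+\frac{B_r}4\Big)^2 .
\]
The three sums that occur are
\begin{align*}
\sum_{r\ge1}\frac{I_r^2}r&=-\iint_{[0,\pi/4]^2}\log\frac{\cos(\alpha+\beta)\cos(\alpha-\beta)}{\cos^2\alpha\cos^2\beta}\,d\alpha\,d\beta=\frac{\pi G}2-\frac{\pi^2}8\log2-\frac{7\zeta(3)}{16},\\
\sum_{r\ge1}\frac{I_rB_r}r&=2\int_0^1\log\frac2{1+\sqrt{1-y^2}}\,\frac{dy}{1+y^2}=\frac\pi2\log2+2G-\pi\log(1+\sqrt2),\\
\sum_{r\ge1}\frac{B_r^2}r&=\frac4\pi\int_0^{\pi/2}\log\frac2{1+\cos\psi}\,d\psi=4\log2-\frac{8G}\pi .
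\end{align*}
The first line uses $\log\cos\alpha=-\log2-\sum_{j\ge1}(-1)^j\cos(2j\alpha)/j$. In the second, write $\log(1+\sqrt{1-y^2})=\operatorname{arsech}y+\log y$, integrate the first term by parts, and use $\int_0^1\frac{\arctan y}{y\sqrt{1-y^2}}\,dy=\frac\pi2\log(1+\sqrt2)$. Adding the three sums with the weights $1/\pi^2$, $1/(2\pi)$ and $1/16$ gives \eqref{eq.VO}.

\subsection{Proof of \eqref{eq.two}}\label{app.5}

Let $\phi=\arg(1+S)$, the conjugate function of $\log g$. By Parseval's identity, $\ip V{\log g}=\frac1\pi\int_{\psi=0}^{\pi/2}V\,d\phi$ for even $V\in\mathcal V$. Take $V=\log h-\log g=\log\cos\phi$. The integral vanishes, because $\phi=0$ at both ends. This is the first identity.

For the second identity, use $\tan^2\chi$ as the coordinate on the unit disc. The strip $|\re\chi|<\pi/4$ covers the disc twice, and $S=1/\cos\chi$. Thus
\[
1+S=\frac{2\cos^2(\chi/2)}{\cos\chi},\qquad (1+S)(2-S)^2=\frac{2\cos^2(3\chi/2)}{\cos^3\chi}.
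\]
Recall that $a\tan a\chi=\int_0^\infty\sinh(\eta\chi)/\sinh(\pi\eta/2a)\,d\eta$. The logarithmic derivatives of our two functions therefore have the form $\int_0^\infty M(\eta)\sinh(\eta\chi)\,d\eta$. With $y=\pi\eta/6$, the two functions $M$ are
\[
M_1=\frac1{\sinh3y}-\frac2{\sinh6y},\qquad M_2=\frac3{\sinh3y}-\frac2{\sinh2y}.
\]

Suppose that $V=\re f(e^{2i\psi})$, where $f$ is holomorphic with real Taylor coefficients. Then $\ip VV$ is $1/(2\pi)$ times the Dirichlet integral of $f$ over the disc, and so $1/(4\pi)$ times the Dirichlet integral over the strip. Plancherel's theorem on vertical lines turns this into $\frac14\int_0^\infty M^2\sinh3y\,dy/y$.

Put $e_1(y)=1/\sinh y-1/y$ and $e_2(y)=1/(\sinh y\cosh^2y)-1/y$. Both are integrable against $dy/y$ on $(0,\infty)$. Expanding the squares gives
\[
(M_1^2+M_2^2)\sinh3y=4e_1(y)-12e_1(2y)+10e_1(3y)-4e_1(6y)+e_2(3y)-e_2(y).
\]
The measure $dy/y$ is invariant under scaling, and $\int_0^\infty e_1(y)\,dy/y=-\log2$. So the sum in \eqref{eq.two} equals $\frac14(4-12+10-4)(-\log2)=\frac12\log2$.

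\end{document}
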